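\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset=\varnothing
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Up}[1]{\lfloor #1\rfloor}
\newcommand{\Down}[1]{\lceil #1\rceil}
\newcommand{\ODown}[1]{\mathring{\lceil #1\rceil}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Obstructions to normal trees of connectoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

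\begin{document}

\begin{abstract}
Connectoids, introduced by Bowler and Reich, are a common framework for connectivity in graphs, directed graphs, hypergraphs and finitary matroids. We prove that a subset $U$ of a connected connectoid lies in a normal tree if and only if the connectoid contains no \emph{ladder} with tips in $U$. This strengthens Bowler and Reich's characterisation via countable separation number and provides the forbidden minor characterisation they asked for.

They also asked whether a connected connectoid has a normal spanning tree as soon as all its weak minors have countable colouring number. We construct, in ZFC, a directed graph showing that the answer is no. If branch sets may overlap finitely, the answer is still no under the Continuum Hypothesis, but it is yes under Martin's Maximum.
\end{abstract}

\maketitle

\section{Introduction}

Bowler and Reich \cite{BR1,BR2} introduced \emph{connectoids} in order to treat ends and normal trees of many kinds of discrete objects at once. Let $\cF$ be a family of finite subsets of a set $S$ that includes the empty set and all singletons, and includes the union of any two of its members that intersect. A set $C\subseteq S$ is \emph{connected} if any two of its elements lie in a member of $\cF$ contained in $C$. Writing $\cC$ for the family of connected sets, the pair $(S,\cC)$ is the connectoid \emph{induced} by $\cF$. It is \emph{connected} if $S\in\cC$, and the \emph{components} of a subset of $S$ are its maximal connected subsets. The main examples come from connectivity in graphs, in hypergraphs with finite edges and in finitary matroids, and from strong connectivity in directed graphs.

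A rooted tree $T$ with $V(T)\subseteq S$ is a \emph{weak normal tree} of $(S,\cC)$ if
\begin{itemize}
\item every connected set containing two incomparable vertices of $T$ contains a common lower bound of them, and
\item whenever $u\le_T v$, some connected set contains $u$ and $v$ but no vertex $w<_T u$.
\end{itemize}
It is \emph{normal} if, in addition, each of its rooted rays lies, up to finitely many vertices, in a \emph{necklace}: a union of finite connected sets $H_1,H_2,\dots$ such that $H_i$ meets $H_j$ exactly when $|i-j|\le1$. It is \emph{spanning} if $V(T)=S$.

For undirected graphs the existence of normal trees is well understood. Jung \cite{Jung} characterised it in terms of dispersed sets. Halin \cite{Halin} conjectured that a connected graph has a normal spanning tree if and only if all its minors have countable colouring number. Pitz \cite{PitzHalin} proved this (see also \cite{Woj}) and derived a list of forbidden minors from the work of Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}. Lorenz and Pitz \cite{LP} then obtained a local version, for normal trees containing a prescribed vertex set.

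For connectoids, Bowler and Reich extended Jung's theorem. They also proved that a connected connectoid has a normal spanning tree if and only if it has \emph{countable separation number} \cite[Theorem~1.4]{BR2}. This means that $S$ can be well-ordered so that every $s\in S$ has a finite set $X_s$ of predecessors for which the component of $S\setminus X_s$ containing $s$ contains no predecessor of $s$. They left open whether there is a characterisation by forbidden minors, and whether Halin's conjecture extends to connectoids \cite[Section~10]{BR2}. In this paper we answer both questions.

First, we identify the obstructions. Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-ladder} is a hypergraph of the following form. Its vertex set is the disjoint union of countable, possibly empty, \emph{levels} $Z_\alpha$ for $\alpha<\kappa$. For every $\delta$ in some stationary set $E\subseteq\kappa$ it has a \emph{tip} $u_\delta\in Z_\delta$ and finite edges $H_{\delta,1},H_{\delta,2},\dots$ containing $u_\delta$ such that
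\[
\text{the sets }H_{\delta,n}\setminus Z_\delta\ \ (n\in\NN)\text{ are nonempty, pairwise disjoint subsets of }\bigcup_{\alpha<\delta}Z_\alpha .
\]
A \emph{ladder} is a $\kappa$-ladder for some $\kappa$. It is \emph{simple} if always $H_{\delta,n}\cap Z_\delta=\{u_\delta\}$, and it is a \emph{graph ladder} if all its edges have size two. Graph ladders are essentially the $\aleph_0$-ladders of \cite{BCKR}. A connectoid \emph{contains} a hypergraph if it contains its vertices and all the edges are connected sets.

We also need a notion of minor. Choose a set $W\subseteq S$ of \emph{centres} and \emph{branch sets} $B_w\subseteq S$ with $w\in B_w$ for all $w\in W$. The finite sets $X\subseteq W$ for which there is a connected set $C$ with
\[
X\subseteq C\subseteq\bigcup_{w\in X}B_w
\]
induce a connectoid on $W$. A connectoid obtained in this way from a subconnectoid of $(S,\cC)$ is a \emph{$k$-fold weak minor} of $(S,\cC)$ if each element of $S$ lies in at most $k$ branch sets, and a \emph{finite-fold weak minor} if each element lies in only finitely many. The $1$-fold weak minors are the \emph{weak minors} of \cite{BR2}.

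\begin{restatable}{thm}{Ladders}\label{thm:ladders}
Let $(S,\cC)$ be a connected connectoid and $U\subseteq S$. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item there is a normal tree containing $U$,
\item $(S,\cC)$ contains no ladder whose tips lie in $U$,
\item no finite-fold weak minor of $(S,\cC)$ contains a ladder whose tips lie in $U$, and
\item no $2$-fold weak minor of $(S,\cC)$ with countable branch sets contains a simple ladder whose tips lie in $U$.
\end{enumerate}
\end{restatable}

For $U=S$ this says that the ladders are a complete list of forbidden subconnectoids, of forbidden minors and of forbidden weak minors. The proof needs no normal partition trees, and it yields the characterisation via countable separation number as a short corollary.

Second, we turn to Halin's conjecture. A connectoid has \emph{countable colouring number} \cite{BR2} if its ground set has a well-order $\preceq$ in which every $s$ has a finite set $X$ of predecessors such that $\{s\}$ is a component of $\{t:t\preceq s\}\setminus X$. Bowler and Reich showed that Halin's conjecture fails for connectoids if branch sets are required to be connected and disjoint. They introduced weak minors to overcome this, and asked whether the conjecture holds for these. It does not, and the failure is drastic. Call an element $w$ of a connectoid on $W$ \emph{finitely isolated} if $\{w\}$ is a component of $W\setminus X$ for some finite $X\subseteq W\setminus\{w\}$. In a graph, this means that $w$ has finite degree.

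\begin{restatable}{thm}{Digraph}\label{thm:digraph}
There is a strongly connected directed graph on $\aleph_1$ vertices whose connectoid has no normal spanning tree, although in each of its weak minors all but countably many elements are finitely isolated. In particular, all its weak minors have countable colouring number.
\end{restatable}

Theorem~\ref{thm:ladders} suggests repairing the conjecture by allowing branch sets to overlap. Our third result shows that the success of this repair depends on the axioms of set theory. We write CH for the Continuum Hypothesis, $\MA$ for Martin's Axiom for $\aleph_1$ dense sets, and MM for Martin's Maximum.

\begin{restatable}{thm}{Independence}\label{thm:independence}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under \textup{CH} there is a connected connectoid of size $\aleph_1$ without a normal spanning tree all of whose finite-fold weak minors have countable colouring number.
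\item Let $(S,\cC)$ be a connected connectoid and $U\subseteq S$. Assume either \textup{MM}, or $\MA$ and $|S|\le\aleph_1$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a normal tree containing $U$,
\item every finite-fold weak minor with all centres in $U$ has countable colouring number,
\item every $2$-fold weak minor with all centres in $U$ has countable colouring number, and
\item no $2$-fold weak minor with all centres in $U$ contains a graph ladder.
\end{enumerate}
\end{enumerate}
\end{restatable}

So for each $k\ge2$, Halin's conjecture for $k$-fold weak minors of connectoids of size $\aleph_1$ is independent of ZFC. The same is true without the bound on the size if a supercompact cardinal is consistent. Part~(i) also shows that ZFC does not allow us to replace the simple ladders in Theorem~\ref{thm:ladders} by graphs.

Section~\ref{sec:prelims} collects notation and tools. In Section~\ref{sec:hull} we express the existence of normal trees as a closure property, from which we derive Theorem~\ref{thm:ladders} in Section~\ref{sec:ladders}. Theorem~\ref{thm:digraph} is proved in Section~\ref{sec:digraph}, where we also show that finitary matroids give no counterexamples. Section~\ref{sec:independence} contains the proof of Theorem~\ref{thm:independence}, and Section~\ref{sec:problems} states two open problems.

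\section{Preliminaries}\label{sec:prelims}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Finite sets count as countable, and `almost all' means all but finitely many. Ground sets of connected connectoids are assumed to be nonempty.

For set theory we refer to \cite{Jech}. Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-filtration} is an increasing sequence $(A_\alpha)_{\alpha<\kappa}$ of sets of size less than $\kappa$ that is \emph{continuous}, meaning that $A_\delta=\bigcup_{\alpha<\delta}A_\alpha$ for limits $\delta$. Two $\kappa$-filtrations with the same union agree on a club. We also use Fodor's lemma and the $\Delta$-system lemma.

Given a ladder, we keep the notation $E$, $Z_\alpha$, $u_\delta$, $H_{\delta,n}$ from its definition. We write $V$ for its vertex set and put $V_\delta:=\bigcup_{\alpha<\delta}Z_\alpha$ and $F_{\delta,n}:=H_{\delta,n}\setminus Z_\delta$.

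\subsection{Connectoids and normal trees}

Let $(S,\cC)$ be a connectoid. The union of two intersecting connected sets is connected, and the finite connected sets are exactly the members of the inducing family $\cF$ \cite[Section~2]{BR2}. A \emph{subconnectoid} is a connectoid $(S',\cC')$ with $S'\subseteq S$ and $\cC'\subseteq\cC$. For $X\subseteq S$ and $s\in S\setminus X$ let $K(X,s)$ be the component of $S\setminus X$ that contains $s$.

For a vertex $t$ of a rooted tree $T$ with $V(T)\subseteq S$ let $\Up t:=\{s:s\ge_T t\}$ and $\ODown t:=\{s:s<_T t\}$, and put $K_t:=K(\ODown t,t)$. We use two earlier results.

\begin{prop}[{\cite[Proposition~2.4]{BR1}}]\label{prop:weaknormal}
A rooted tree $T$ with $V(T)\subseteq S$ is a weak normal tree if and only if $K_t\cap V(T)=\Up t$ for all $t\in V(T)$.
\end{prop}

\begin{thm}[{\cite[Theorem~1.1]{BR2}}]\label{thm:jung}
If a subset of a connected connectoid is contained in a weak normal tree, then it is contained in a normal tree.
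\end{thm}

\subsection{Fans and robust sets}

Let $U\subseteq S$. A set $A\subseteq S$ is \emph{$U$-robust} if for every $u\in U\setminus A$ there is a finite $X\subseteq A$ with $K(X,u)\cap A=\emptyset$. For graphs this is the notion of finite adhesion towards $U$ from \cite{LP}.

For $u\notin A$, a \emph{$u$--$A$ fan} is a sequence $(H_n)_{n\in\NN}$ of finite connected sets containing $u$ whose \emph{traces} $H_n\cap A$ are nonempty and pairwise disjoint. Part~(i) of the next proposition is taken from \cite[Section~2]{BR2}.

\begin{prop}\label{prop:fan}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A set $A$ is $U$-robust if and only if there is no $u$--$A$ fan with $u\in U\setminus A$.
\item The union of an increasing sequence of $U$-robust sets is $U$-robust if the length of the sequence has uncountable cofinality.
\end{enumerate}
\end{prop}

\begin{proof}
Given a $u$--$A$ fan, every finite $X\subseteq A$ avoids one of its members, so $K(X,u)$ meets $A$. Conversely, suppose that $K(X,u)$ meets $A$ for every finite $X\subseteq A$. Then we can choose $H_n$ recursively inside $K(X,u)$, where $X$ is the union of the earlier traces. This proves~(i).

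A $u$--$A$ fan is also a $u$--$A'$ fan for every $A'\subseteq A$ that includes all its traces. As the union of the traces is countable, (ii) follows from~(i).
\end{proof}

\subsection{Weak minors and colouring number}

Consider a finite-fold weak minor of $(S,\cC)$ with branch sets $(B_w)_{w\in W}$. For $s\in S$ we denote the finite set $\{w\in W:s\in B_w\}$ by $g(s)$. Every finite connected set $X$ of the minor has a \emph{witness}, that is, a set $C\in\cC$ with $X\subseteq C$ and $g(s)\cap X\neq\emptyset$ for all $s\in C$. The \emph{minors} of \cite{BR2} are the weak minors with connected branch sets.

Two distinct elements of a connectoid are \emph{adjacent} if they form a connected set. The following argument is from \cite{BCKR}.

\begin{prop}\label{prop:graphladder}
A connectoid that contains a graph ladder does not have countable colouring number.
\end{prop}

\begin{proof}
In a well-order $\preceq$ witnessing countable colouring number, each element is adjacent to only finitely many of its predecessors. So every tip $u_\delta$ is adjacent to some $w_\delta\in V_\delta$ with $u_\delta\prec w_\delta$. By Fodor's lemma, uncountably many $w_\delta$ lie in the same level. As levels are countable, uncountably many $w_\delta$ coincide. This element is adjacent to uncountably many of its predecessors, a contradiction.
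\end{proof}

\section{Characterisation via hull functions}\label{sec:hull}

A \emph{hull function} on $S$ is a map $f$ that assigns a countable subset of $S$ to each finite subset of $S$. A set $A\subseteq S$ is \emph{$f$-closed} if $f(F)\subseteq A$ for all finite $F\subseteq A$. We write $\hull A$ for the smallest $f$-closed superset of $A$. It has size at most $|A|+\aleph_0$, and it is the union of the sets $\hull F$ over all finite $F\subseteq A$. Closed sets will play the part that elementary submodels play in \cite{Soukup}.

We call $U\subseteq S$ \emph{tame} in $(S,\cC)$ if there is a hull function $f$ such that every $f$-closed set is $U$-robust. The aim of this section is the following lemma.

\begin{lemma}\label{lem:tame}
A subset of a connected connectoid is contained in a normal tree if and only if it is tame.
\end{lemma}

We build the tree greedily, with bookkeeping along each branch. This method is used in \cite{PitzQuick} and in the proof of \cite[Theorem~1.1]{BR2}.

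\begin{prop}\label{prop:greedy}
Let $U$ be tame in a connectoid $(S,\cC)$ and let $K$ be a component of $S$. Then there is a weak normal tree $T$ with $U\cap K\subseteq V(T)\subseteq K$.
\end{prop}

\begin{proof}
Let $f$ witness that $U$ is tame. For each nonempty finite $F\subseteq S$ fix an enumeration $\hull F=\{h(F,m):m\in\NN\}$, allowing repetitions. Fix also a sequence $(k_n,m_n)_{n\in\NN_0}$ that lists all of $\NN_0\times\NN$ and satisfies $k_n\le n$.

We construct $T$ level by level, starting with any root in $K$. Let $t_0t_1\dots t_n$ be the path from the root to a vertex $t_n$ that has been constructed. We give $t_n$ exactly one child in each component $L$ of $K_{t_n}\setminus\{t_n\}$. This child is $h(\{t_0,\dots,t_{k_n}\},m_n)$ if that element lies in $L$, and an arbitrary element of $L$ otherwise. If $t$ is the child chosen in $L$, then $K_t=L$. Hence $K_t\cap V(T)=\Up t$ for every vertex $t$, and $T$ is a weak normal tree by Proposition~\ref{prop:weaknormal}.

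Suppose that some $u\in U\cap K$ is not in $T$. Then there is a rooted ray $t_0t_1\dots$ with $u\in K_{t_n}$ for all $n$. Let $A:=\hull{\{t_0,t_1,\dots\}}$. Each $a\in A$ equals $h(\{t_0,\dots,t_{k_n}\},m_n)$ for some $n$. For this $n$, either $a\notin K_{t_{n+1}}$ or $a=t_{n+1}$. In both cases $a\notin K_{t_{n+2}}$. Thus every element of $A$ lies in only finitely many of the decreasing sets $K_{t_n}$. In particular, $u\notin A$.

As $A$ is $U$-robust, there is a finite $X\subseteq A$ with $K(X,u)\cap A=\emptyset$. For large $n$ the connected set $K_{t_n}$ avoids $X$. It contains $u$ and $t_n$, so $t_n\in K(X,u)\cap A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
The backward direction follows from Proposition~\ref{prop:greedy} and Theorem~\ref{thm:jung}.

For the forward direction let $T$ be a normal tree containing $U$. For $s\in S$ put $D(s):=\{t\in V(T):s\in K_t\}$. If $t,t'\in D(s)$ were incomparable, then $K_t\cup K_{t'}$ would be a connected set containing $t$ and $t'$ but no common lower bound of them. So $D(s)$ is a chain in $T$, and hence countable. Let $f(F):=\bigcup_{s\in F}D(s)$.

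Let $A$ be $f$-closed and $u\in U\setminus A$. Let $t$ be the least vertex with $t\le_T u$ and $t\notin A$. Then $X:=\ODown t$ is a finite subset of $A$, and $K(X,u)=K_t$. If $K_t$ contained some $a\in A$, we would have $t\in D(a)\subseteq A$. Thus $K(X,u)$ avoids $A$.
\end{proof}

\subsection{Closure under taking weak minors}

\begin{prop}\label{prop:minor}
If $U$ is tame in $(S,\cC)$, then $U\cap W$ is tame in every finite-fold weak minor of $(S,\cC)$ with ground set $W$.
\end{prop}

\begin{proof}
Let $f$ witness that $U$ is tame, and take hulls with respect to $f$. Define a hull function on $W$ by $f'(F):=\bigcup_{s\in\hull F}g(s)$. Let $A'\subseteq W$ be $f'$-closed and put $A:=\hull{A'}$. Then $g(s)\subseteq A'$ for all $s\in A$.

Let $u\in(U\cap W)\setminus A'$. Since $u\in g(u)$, we have $u\notin A$. Choose a finite $X\subseteq A$ with $K(X,u)\cap A=\emptyset$, and let $X':=\bigcup_{s\in X}g(s)$, a finite subset of $A'$. Suppose that a finite connected set of the minor avoids $X'$, contains $u$ and meets $A'$. Then its witness avoids $X$, contains $u$ and meets $A$, which is impossible.
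\end{proof}

\begin{cor}\label{cor:colouring}
If $U$ is contained in a normal tree of a connected connectoid, then every finite-fold weak minor with all centres in $U$ has countable colouring number.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:tame} and Propositions~\ref{prop:minor} and~\ref{prop:greedy}, each component of the minor is the vertex set of a weak normal tree. Well-order the centres so that smaller heights in these trees come first. For each centre $t$ we have $K_t=\Up t$, so the finite set $\ODown t$ is as required.
\end{proof}

\section{Characterisation via ladders}\label{sec:ladders}

Throughout this section $(S,\cC)$ is a connectoid, $U\subseteq S$, and `robust' means $U$-robust. We show that $U$ is tame exactly if there is no ladder with tips in $U$. One direction is quick.

\begin{prop}\label{prop:noladder}
If $U$ is tame, then $(S,\cC)$ contains no ladder whose tips lie in $U$.
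\end{prop}

\begin{proof}
Let $f$ be a hull function, and suppose that there is such a $\kappa$-ladder. Both $(V_\alpha)_{\alpha<\kappa}$ and $(\hull{V_\alpha}\cap V)_{\alpha<\kappa}$ are $\kappa$-filtrations with union $V$. So they agree at some $\delta\in E$. Then $(H_{\delta,n})_{n\in\NN}$ is a $u_\delta$--$\hull{V_\delta}$ fan, and the $f$-closed set $\hull{V_\delta}$ is not robust.
\end{proof}

\subsection{Chains of robust sets}

\begin{prop}\label{prop:findladder}
Let $(A_\alpha)_{\alpha<\kappa}$ be a $\kappa$-filtration of subsets of $S$. Suppose that for stationarily many $\delta$ there are $u_\delta\in U\setminus A_\delta$ and a $u_\delta$--$A_\delta$ fan $(H_{\delta,n})_{n\in\NN}$ consisting of subsets of $A_{\delta+1}$. Then $(S,\cC)$ contains a $\kappa$-ladder whose tips lie in $U$.
\end{prop}

\begin{proof}
The set $V:=\bigcup_{\alpha<\kappa}A_\alpha$ has size $\kappa$, since the $u_\delta$ are distinct. Fix a bijection $e\colon V\to\kappa$. For club many $\delta$ we have $A_\delta=\{v\in V:e(v)<\delta\}$. Let $E$ be the stationary set of those $\delta$ in this club for which a fan is given.

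For $\delta\in E$ the set $Z'_\delta:=\bigcup_nH_{\delta,n}\setminus A_\delta$ is a countable subset of $A_{\delta+1}\setminus A_\delta$, so these sets are disjoint. Put $v\in V$ into level $\delta$ if $v\in Z'_\delta$ for some $\delta\in E$, and into level $e(v)$ otherwise. All levels are countable, and for $\delta\in E$ every element of $A_\delta$ has level less than $\delta$. Hence $H_{\delta,n}\setminus Z_\delta=H_{\delta,n}\cap A_\delta\subseteq V_\delta$, and the sets $H_{\delta,n}$ with $\delta\in E$ form the desired ladder.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that $(S,\cC)$ contains no ladder whose tips lie in $U$, and let $B\subseteq S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $B$ is contained in a robust set of size at most $|B|+\aleph_0$.
\item If $\kappa:=|B|$ is uncountable and $\sigma:=\cf(\kappa)$, then there is a continuous increasing sequence $(N_i)_{i\le\sigma}$ of robust sets with $B\subseteq N_\sigma$ and $|N_i|<\kappa$ for all $i<\sigma$.
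\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be regular and uncountable, and let $(B_\alpha)_{\alpha<\mu}$ be subsets of $S$ of size less than $\mu$. Define a $\mu$-filtration as follows. Put $A_0:=B_0$. Obtain $A_{\alpha+1}$ from $A_\alpha$ by adding $B_\alpha$ and, if $A_\alpha$ is not robust, all members of one $u$--$A_\alpha$ fan with $u\in U\setminus A_\alpha$. By Proposition~\ref{prop:findladder}, the set $A_\alpha$ is robust for all $\alpha$ in some club.

Taking $\mu=(|B|+\aleph_0)^+$ and $B_\alpha=B$ for all $\alpha$ proves~(i). If $\kappa$ is regular, take $\mu=\kappa$ and let the $B_\alpha$ be the singletons of $B$. The sets $A_\alpha$ with $\alpha$ in the club, followed by their union, are as required in~(ii). Here the union is robust by Proposition~\ref{prop:fan}.

For singular $\kappa$ we use the argument of \cite[Section~4]{BCKR}, which also appears in \cite{PitzHalin,BR2} and goes back to Shelah's singular compactness theorem \cite{Shelah}. Fix a continuous, strictly increasing sequence $(\kappa_i)_{i\le\sigma}$ of cardinals with $\kappa_0\ge\sigma+\aleph_1$ and $\kappa_\sigma=\kappa$, and a bijection $e\colon B\to\kappa$. By recursion on $j<\omega_1$ we choose, for all $i\le\sigma$, a robust set $N_{i,j}$ and an injection $e_{i,j}\colon N_{i,j}\to\kappa_i$ such that $N_{i,j}$ contains
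\begin{itemize}
\item every $b\in B$ with $e(b)<\kappa_i$, and
\item every $x\in N_{i',j'}$ with $e_{i',j'}(x)<\kappa_i$, for all $i'\le\sigma$ and $j'<j$.
\end{itemize}
These are at most $\kappa_i$ elements, so the choice is possible by~(i).

Note that $N_{i',j'}\subseteq N_{i,j}$ whenever $i'\le i$ and $j'<j$. So the sets $N_i:=\bigcup_{j<\omega_1}N_{i,j}$ increase with $i$, and they are robust by Proposition~\ref{prop:fan}. Moreover, $|N_i|\le\kappa_i$ and $B\subseteq N_\sigma$. Finally, let $\ell\le\sigma$ be a limit and $x\in N_{\ell,j}$. Then $e_{\ell,j}(x)<\kappa_i$ for some $i<\ell$, and so $x\in N_{i,j+1}$. Thus the sequence is continuous.
\end{proof}

\subsection{Guarded sets}

To prove tameness by induction on cardinality, we need a version of it that refers to a subset of $S$ and passes to smaller subsets. A hull function $f$ on $S$ \emph{guards} $B\subseteq S$ if for every $f$-closed set $A$ and every $u\in U\setminus A$ there is a finite $X\subseteq A$ with
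\[
K(X,u)\cap A\cap B=\emptyset .
\]
We call $B$ \emph{guarded} if some hull function guards it. Subsets of guarded sets are guarded, and $S$ is guarded if and only if $U$ is tame.

\begin{lemma}\label{lem:guard}
Let $\sigma$ be a limit ordinal and let $(N_i)_{i\le\sigma}$ be a continuous increasing sequence of robust sets. If $N_i$ is guarded for all $i<\sigma$, then so is $N_\sigma$.
\end{lemma}

\begin{proof}
For $i<\sigma$ let $f_i$ guard $N_i$. For $s\in N_\sigma$ let $i(s)<\sigma$ be least with $s\in N_{i(s)}$. Given a finite set $F\subseteq S$, we put the following into $f(F)$, for every $s\in F\cap N_\sigma$ and every $X\subseteq F$:
\begin{enumerate}[label=(\alph*)]
\item all elements of $f_{i(s)}(X)$, and
\item one element of $K(X,a)\cap N_{i(s)}$, for each $a\in F\setminus X$ for which this set is nonempty.
\end{enumerate}
Then $f$ is a hull function. We show that it guards $N_\sigma$.

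Let $A$ be $f$-closed and $u\in U\setminus A$. We may assume that $A$ meets $N_\sigma$. Put $I:=\{i(s):s\in A\cap N_\sigma\}$ and $\delta:=\sup I$. By continuity,
\[
A\cap N_\sigma\subseteq\bigcup_{i\in I}N_i=N_\delta .
\]
There is a finite set $Y\subseteq N_\delta$ that meets every connected set which contains $u$ and meets $N_\delta$. Indeed, if $u\in N_\delta$ we take $Y=\{u\}$, and otherwise $Y$ exists because $N_\delta$ is robust. Choose $s\in A\cap N_\sigma$ such that $Y\subseteq N_i$ for $i:=i(s)$.

By~(a), the set $A$ is $f_i$-closed. So there is a finite $X\subseteq A$ such that $K:=K(X,u)$ avoids $A\cap N_i$. Suppose that $K$ contains some $a\in A\cap N_\sigma$. Then $K$ meets $N_\delta$, hence $Y$, and hence $N_i$. Since $K=K(X,a)$, it follows from~(b) that the subset $f(X\cup\{a,s\})$ of $A$ contains an element of $K\cap N_i$. This contradicts the choice of $X$. Thus $K$ avoids $A\cap N_\sigma$.
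\end{proof}

\begin{lemma}\label{lem:main}
If $(S,\cC)$ contains no ladder whose tips lie in $U$, then $U$ is tame.
\end{lemma}

\begin{proof}
We prove by induction on $|B|$ that every $B\subseteq S$ is guarded. If $B$ is countable, then by Lemma~\ref{lem:chain}(i) it lies in a countable robust set $N$. The hull function with constant value $N$ guards $N$, since all its closed sets include $N$.

If $B$ is uncountable, take a sequence $(N_i)_{i\le\sigma}$ from Lemma~\ref{lem:chain}(ii). The sets $N_i$ with $i<\sigma$ are guarded by the induction hypothesis. So $N_\sigma\supseteq B$ is guarded by Lemma~\ref{lem:guard}.
\end{proof}

\subsection{Simple ladders and the proof of Theorem~\ref{thm:ladders}}

\begin{prop}\label{prop:simple}
Suppose that $(S,\cC)$ contains a $\kappa$-ladder whose tips lie in $U$. Then some $2$-fold weak minor with countable branch sets contains a simple $\kappa$-ladder whose tips lie in $U$. If $\kappa>\omega_1$, then so does some weak minor with countable branch sets.
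\end{prop}

\begin{proof}
Take $V$ as the set of centres. Let $B_{u_\delta}:=Z_\delta$ for $\delta\in E$, and let all other branch sets be singletons. Each element lies in at most two branch sets. The sets $\{u_\delta\}\cup F_{\delta,n}$ are connected in the resulting minor, with witness $H_{\delta,n}$, and they form a simple ladder.

Now let $\kappa>\omega_1$. Colour $E$ recursively with $\aleph_1$ colours, giving $\delta$ a colour different from those of the countably many $\beta\in E\cap\delta$ for which $Z_\beta$ meets $\bigcup_nF_{\delta,n}$. Some colour class $E'$ is stationary. Take the branch sets $Z_\delta$ with centres $u_\delta$ for $\delta\in E'$, and the singletons of all vertices in the other levels. These are disjoint, and the sets $\{u_\delta\}\cup F_{\delta,n}$ with $\delta\in E'$ form a simple ladder in this weak minor.
\end{proof}

\Ladders*

\begin{proof}
\leavevmode
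\begin{description}
\item[(1) implies (3)] By Lemma~\ref{lem:tame} the set $U$ is tame. Apply Propositions~\ref{prop:minor} and~\ref{prop:noladder}.
\item[(3) implies (4)] This is a special case.
\item[(4) implies (2)] This follows from Proposition~\ref{prop:simple}.
\item[(2) implies (1)] By Lemma~\ref{lem:main} the set $U$ is tame, so Lemma~\ref{lem:tame} applies.\qedhere
\end{description}
\end{proof}

\begin{cor}\label{cor:forbidden}
A connected connectoid has a normal spanning tree if and only if it has no ladder as a subconnectoid, and also if and only if it has no ladder as a minor, or none as a weak minor.
\end{cor}

\begin{proof}
Subconnectoids are minors, and minors are weak minors. Apply Theorem~\ref{thm:ladders} with $U=S$.
\end{proof}

Like the forbidden minors for graphs in \cite[Theorem~1.2]{PitzHalin}, the ladders can be reduced to two types. By Fodor's lemma, after shrinking $E$ and deleting edges we may assume one of the following. Either all edges meet one fixed set $V_\gamma$, or for all $\gamma<\delta$ with $\delta\in E$ almost all edges $H_{\delta,n}$ avoid $V_\gamma$. The first type corresponds to the barricades of \cite{BR2}.

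Since the size of a ladder is a regular cardinal, Theorem~\ref{thm:ladders} also gives compactness at singular cardinals. A connected connectoid of singular size has a normal spanning tree if all its smaller connected subconnectoids have one.

Finally, we recover the hard direction of \cite[Theorem~1.4]{BR2}.

\begin{cor}
A connected connectoid of countable separation number has a normal spanning tree.
\end{cor}

\begin{proof}
Fix a well-order and sets $X_s$ as in the definition, and put $f(F):=\bigcup_{s\in F}X_s$. Every $\hull{\{s\}}$ is finite by K\H{o}nig's lemma. If $C$ is connected with least element $m$, then $C$ meets $X_c$ for each $c\in C\setminus\{m\}$. By induction, $m\in\hull{\{c\}}$ for all $c\in C$.

Let $A$ be $f$-closed and $u\notin A$, and put $X:=A\cap\hull{\{u\}}$. If $K(X,u)$ contained some $a\in A$, then its least element would lie in $\hull{\{a\}}\cap\hull{\{u\}}\subseteq X$, which is absurd. So $S$ is tame, and Lemma~\ref{lem:tame} applies.
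\end{proof}

\section{Weak minors of countable colouring number}\label{sec:digraph}

\subsection{A directed graph}

The counterexample consists of $\omega_1$ directed rays, arranged so that paths leaving a ray late have to cross any prescribed earlier ray. If a weak minor contracts a tail of one ray, the resulting element therefore obstructs all later rays.

\Digraph*

\begin{proof}
The directed graph $D$ has vertices $v^\alpha_n$ for $\alpha<\omega_1$ and $n\in\NN$. We call $n$ the \emph{index} of $v^\alpha_n$. There are three kinds of edges.
\begin{itemize}
\item For each $\alpha$ we have the edges of the directed ray $R_\alpha:=v^\alpha_1v^\alpha_2\dots$.
\item Each vertex of $R_0$ sends a \emph{return edge} to every other vertex of the form $v^\alpha_1$.
\item Each $v^\alpha_n$ with $\alpha>0$ sends exactly one \emph{descending edge} to a vertex $d(v^\alpha_n)=v^\gamma_m$ with $\gamma<\alpha$ and $m\ge n$, to be chosen below.
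\end{itemize}
A \emph{descent} from a vertex $v$ is a directed path that starts at $v$ and has its last vertex, but no other, on $R_0$. A descent uses no return edge. So it never moves to a later ray, and the index never decreases along it.

We choose the descending edges by recursion on $\alpha$, ensuring that
\begin{equation}\label{eq:descent}
\text{for each }\beta\le\alpha\text{ and almost all }k,\text{ every descent from }v^\alpha_k\text{ meets }R_\beta .
\end{equation}
This is trivial for $\beta=\alpha$, and in particular for $\alpha=0$. Let $\alpha>0$, and write $\alpha$ as the union of nonempty finite sets $G_1\subseteq G_2\subseteq\cdots$. Given $n$, let $\gamma:=\max G_n$. By \eqref{eq:descent} for $\gamma$, there is $m\ge n$ such that every descent from $v^\gamma_m$ meets $R_\beta$ for all $\beta\in G_n$. Put $d(v^\alpha_n):=v^\gamma_m$. A descent from $v^\alpha_k$ leaves $R_\alpha$ at some $v^\alpha_n$ with $n\ge k$, so it meets $R_\beta$ for all $\beta\in G_k$. This gives \eqref{eq:descent} for $\alpha$.

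From every vertex the descending edges lead to $R_0$ in finitely many steps, and from any vertex of $R_0$ we can reach all vertices. So $D$ is strongly connected. Moreover, $D-R_0$ has no directed cycle. Thus a connected set with at least two elements includes a descent from each of its elements.

\begin{claim}
The connectoid of $D$ has no normal spanning tree.
\end{claim}

\begin{proof}[Proof of the claim]
Let $f$ be any hull function and $A:=\hull{V(R_0)}$. As $A$ is countable, it avoids some $R_\alpha$. Let $X\subseteq A$ be finite, and let $n$ exceed the indices of all vertices in $X$. Follow $R_\alpha$ from $v^\alpha_1$ to $v^\alpha_n$, then follow descending edges until $R_0$ is reached, and take the return edge to $v^\alpha_1$. This directed cycle avoids $X$ and meets $A$. So $A$ is not $V(D)$-robust, and the claim follows from Lemma~\ref{lem:tame}.
\end{proof}

Now consider a weak minor with disjoint branch sets $(B_w)_{w\in W}$. If some branch set includes a tail of one of the rays $R_\alpha$, let $\beta$ be least such that a tail of $R_\beta$ lies in a branch set, and call this branch set $Q$. Otherwise put $Q:=\emptyset$. All but countably many $w\in W$ satisfy $B_w\ne Q$ and $B_w\cap V(R_0)=\emptyset$. We fix such a $w$ and show that it is finitely isolated.

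\begin{claim}
For every vertex $v$ of $D$ there is a finite set $Y_v\subseteq V(D)\setminus B_w$ such that every descent from $v$ meets $Y_v\cup Q$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $v=v^\alpha_j$. We use induction on $\alpha$. For $\alpha=0$ take $Y_v:=\{v\}$.

Let $\alpha>0$. We first find $k\ge j$ such that either $v^\alpha_k\notin B_w$ or every descent from $v^\alpha_k$ meets $Q$. If $B_w$ includes no tail of $R_\alpha$, the first alternative can be arranged. Otherwise $\beta$ is defined and $\beta<\alpha$. By \eqref{eq:descent}, for large $k$ every descent from $v^\alpha_k$ meets $R_\beta$. It does so in a vertex of index at least $k$, and for large $k$ all such vertices lie in $Q$.

A descent from $v$ either passes through $v^\alpha_k$ or continues with a descent from $d(v^\alpha_i)$ for some $i$ with $j\le i<k$. Hence we can take
\[
Y_v:=\bigl(\{v^\alpha_k\}\setminus B_w\bigr)\cup\bigcup_{j\le i<k}Y_{d(v^\alpha_i)}.\qedhere
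\]
\end{proof}

Let $X$ be the set of centres whose branch sets meet $Y_w\cup Q$. Then $X$ is finite and $w\notin X$. Suppose that a finite connected set of the minor contains $w$ and another element, and avoids $X$. Its witness avoids $Y_w\cup Q$ and includes a descent from $w$, contradicting the claim. So $w$ is finitely isolated.

To see that the minor has countable colouring number, list first the elements that are not finitely isolated, in order type at most $\omega$. Then list the others in any well-order. Each element of the first kind has only finitely many predecessors. For an element of the second kind, use those elements of its isolating set that precede it.
\end{proof}

No tip of a simple ladder is finitely isolated, so no weak minor of $D$ contains a simple ladder. Thus `$2$-fold' cannot be improved to `$1$-fold' in Theorem~\ref{thm:ladders}(4). By Proposition~\ref{prop:simple}, it is only the $\omega_1$-ladders that prevent this.

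\subsection{Finitary matroids}

By Pitz' theorem no undirected graph is a counterexample to the question of Bowler and Reich. The same is true of finitary matroids, for a simpler reason.

\begin{prop}
For the connectoid of a connected finitary matroid the following are equivalent: its ground set is countable; it has a normal spanning tree; all its weak minors have countable colouring number.
\end{prop}

\begin{proof}
A countable ground set $S$ is tame, as the hull function with constant value $S$ shows. So the first condition implies the second by Lemma~\ref{lem:tame}, and the second implies the third by Corollary~\ref{cor:colouring}.

Suppose that $S$ is uncountable. Any two elements lie in a common circuit, so some element lies in uncountably many circuits. By the $\Delta$-system lemma there are circuits $F\cup P_i$ for $i<\omega_1$, where $F\neq\emptyset$ and the $P_i$ are disjoint from $F$ and from each other and have the same size $p\ge1$. Each $P_i$ is independent. A union of $k$ of the sets $P_i$ has rank at most $|F|+k(p-1)$, so it is dependent if $k>|F|$.

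Recursively choose $J_n\subseteq\omega_1\setminus\bigcup_{m<n}J_m$ maximal such that $Q_n:=\bigcup_{i\in J_n}P_i$ is independent. Then $1\le|J_n|\le|F|$. List $Q_n$ as $q_{n,1},\dots,q_{n,N}$ with $N:=p|F|$, allowing repetitions. For $i\notin\bigcup_mJ_m$ and $n\in\NN$, the set $P_i\cup Q_n$ includes a circuit $C_{i,n}$, which meets both $P_i$ and $Q_n$. So there are $u_i\in P_i$ and $j(i)\le N$ such that $u_i,q_{n,j(i)}\in C_{i,n}$ for infinitely many $n$.

Uncountably many $i$ share the same value $j(i)=j$. Consider the weak minor whose branch sets are these $P_i$, with centres $u_i$, and the $Q_n$, with centres $q_{n,j}$. In it, each $u_i$ is adjacent to infinitely many $q_{n,j}$. So it contains a graph ladder in which the $q_{n,j}$ form the lowest level. By Proposition~\ref{prop:graphladder} it does not have countable colouring number.
\end{proof}

\section{Overlapping branch sets}\label{sec:independence}

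We treat the two parts of Theorem~\ref{thm:independence} in turn.

\subsection{The Continuum Hypothesis}

The construction is a diagonalisation against all countable subsets of $\omega_1$, in the manner of the classical construction of a Luzin set.

\begin{lemma}\label{lem:CH}
Under \textup{CH} there is a connected connectoid of size $\aleph_1$ without a normal spanning tree all of whose finite-fold weak minors have countable colouring number.
\end{lemma}

\begin{proof}
Enumerate the countably infinite subsets of $\omega_1$ as $(I_\xi)_{\xi<\omega_1}$. By recursion on $\delta<\omega_1$ we construct finite sets $L_{\delta,n}\subseteq\delta$ for $n\in\NN$ such that
\begin{enumerate}[label=(\alph*)]
\item each $\beta<\delta$ lies in $L_{\delta,n}$ for only finitely many $n$,
\item if $\beta\in L_{\delta,n}$, then $L_{\beta,n}\subseteq L_{\delta,n}$, and
\item if $\xi<\delta$ and $I_\xi\subseteq\delta$, then $|L_{\delta,n}\cap I_\xi|\ge2$ for almost all $n$.
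\end{enumerate}
Write $\delta$ as the union of finite sets $D_1\subseteq D_2\subseteq\cdots$. For each $j$ choose a finite set $G_j\subseteq\delta\setminus D_j$ that contains two elements of every $I_\xi$ with $\xi\in D_j$ and $I_\xi\subseteq\delta$. By~(a) for smaller ordinals, there are $n_1<n_2<\cdots$ such that $L_{\beta,n}$ avoids $D_j$ for all $\beta\in G_j$ and $n\ge n_j$. Put $L_{\delta,n}:=\emptyset$ for $n<n_1$, and
\[
L_{\delta,n}:=G_j\cup\bigcup_{\beta\in G_j}L_{\beta,n}\qquad\text{for }n_j\le n<n_{j+1}.
\]
This set avoids $D_j$, which gives~(a). Property~(b) is inherited from smaller ordinals, and (c) holds by the choice of $G_j$.

Let $Y=\{y_n:n\in\NN\}$ be a set of new elements. Let $(S,\cC)$ be the connectoid of the hypergraph on $S:=\omega_1\cup Y$ with edges
\[
e_{\delta,n}:=\{\delta,y_n\}\cup L_{\delta,n}\qquad(\delta<\omega_1,\ n\in\NN).
\]
It is connected. A connected set with at least two elements is a union of edges. If it contains $\beta\in\omega_1$, then by~(b) it includes $e_{\beta,n}$ for some $n$.

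Given a hull function, pick $\delta\in\omega_1\setminus\hull Y$. By~(a), every finite subset of $\hull Y$ avoids almost all $e_{\delta,n}$, and each of these edges contains $\delta$ and meets $Y$. So $\hull Y$ is not $S$-robust. By Lemma~\ref{lem:tame} there is no normal spanning tree.

Now consider a finite-fold weak minor with set of centres $W$. By the $\Delta$-system lemma there are an uncountable set $J\subseteq\omega_1$ and a finite set $R\subseteq W$ such that $g(a)\cap g(b)=R$ for all distinct $a,b\in J$. Choose $\xi$ with $I_\xi\subseteq J$, and then a countable ordinal $\delta_0>\xi$ with $I_\xi\subseteq\delta_0$. The set
\[
W_0:=\bigcup_{s\in Y\cup\delta_0}g(s)
\]
is countable. It includes $R$ and all centres in $Y\cup\delta_0$. Thus each $\beta\in W\setminus W_0$ is an ordinal $\beta\ge\delta_0$. By~(c) there is $n(\beta)$ with $|L_{\beta,n}\cap I_\xi|\ge2$ for all $n\ge n(\beta)$. Let $R_\beta:=R\cup\bigcup_{n<n(\beta)}g(y_n)$, a finite subset of $W_0$.

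\begin{claim}
Let $X$ be a finite connected set of the minor with $|X|\ge2$, and let $\beta\in X\setminus W_0$. Then $X$ meets $R_\beta$ or contains two elements of $W_0$.
\end{claim}

\begin{proof}[Proof of the claim]
A witness of $X$ includes some $e_{\beta,n}$, so $X$ meets $g(s)$ for every $s\in e_{\beta,n}$. If $n<n(\beta)$, then $X$ meets $g(y_n)\subseteq R_\beta$. Otherwise $X$ meets both $g(a)$ and $g(b)$ for two distinct $a,b\in I_\xi$. These are subsets of $W_0$ that intersect in $R\subseteq R_\beta$, and the claim follows.
\end{proof}

List $W_0$ as a finite or infinite sequence $w_1,w_2,\dots$. For $m\in\NN_0$ let $P_m$ be the set of those $\beta\in W\setminus W_0$ for which $m$ is least with $R_\beta\subseteq\{w_1,\dots,w_m\}$. Well-order each $P_m$ arbitrarily, and well-order $W$ by
\[
P_0\prec w_1\prec P_1\prec w_2\prec P_2\prec\cdots .
\]
For $s\in W$ let $X_s$ be the finite set of predecessors of $s$ in $W_0$. Suppose that $\{t:t\preceq s\}\setminus X_s$ includes a finite connected set $X$ with $|X|\ge2$. Then $X\cap W_0\subseteq\{s\}$, so there is some $\beta\in X\setminus W_0$. All elements of $R_\beta$ precede $\beta$, so $R_\beta\subseteq X_s$, and $X$ avoids $R_\beta$. This contradicts the claim. Hence $\preceq$ witnesses countable colouring number.
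\end{proof}

\subsection{Forcing axioms}

Martin's Axiom allows us to gather infinitely many of the sets $F_{\delta,n}$ at each tip into single branch sets.

\begin{lemma}\label{lem:MA}
Assume $\MA$. If $(S,\cC)$ contains an $\omega_1$-ladder whose tips lie in $U$, then some $2$-fold weak minor with all centres in $U$ contains a graph ladder.
\end{lemma}

\begin{proof}
Fix a well-order $\le$ of $V$ of type $\omega_1$. Let $\mathbb P$ be the set of finite partial functions $p$ from $V$ to $V$ with $p(v)\le v$ for all $v$ in the domain, ordered by extension. Among uncountably many conditions there are uncountably many whose domains form a $\Delta$-system, and these have only countably many restrictions to the root. So $\mathbb P$ has the countable chain condition.

For $\delta\in E$ and $k\in\NN$, consider the conditions that take the value $\min F_{\delta,n}$ on all of $F_{\delta,n}$ for some $n\ge k$. They form a dense set, since the $F_{\delta,n}$ are disjoint for fixed $\delta$. By $\MA$ there is therefore a partial function $c$ from $V$ to $V$ with the following property. For every $\delta\in E$ there are infinitely many $n$ such that $c$ takes the value $\min F_{\delta,n}$ on all of $F_{\delta,n}$.

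Let $W$ consist of the tips and the fixed points of $c$. Put $B_{u_\delta}:=Z_\delta\cup c^{-1}(u_\delta)$ for tips, and $B_w:=c^{-1}(w)$ for all other $w\in W$. This defines a $2$-fold weak minor. If $c$ takes the value $w=\min F_{\delta,n}$ on all of $F_{\delta,n}$, then $w\in W$, and $H_{\delta,n}$ witnesses that $w$ is adjacent to $u_\delta$. So in this minor every tip $u_\delta$ is adjacent to infinitely many elements of $V_\delta$.

It remains to move the centres into $U$, which we do by a matching argument as in \cite{LP}. Let $Q$ be the set of $w\in W\setminus U$ that are adjacent to uncountably many tips. As $|Q|\le\aleph_1$, there is an injection $m$ that assigns to each $w\in Q$ a tip adjacent to it. Let $W':=W\cap U$. For $u\in W'$ put $B'_u:=B_u\cup B_w$ if $u=m(w)$, and $B'_u:=B_u$ if $u$ is not in the range of $m$. Each old branch set is used for at most one new branch set, so we obtain a $2$-fold weak minor on $W'$.

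For club many $\delta$ the following holds for every $w\in V_\delta\cap(W\setminus U)$: if $w\in Q$, then $m(w)\in V_\delta$, and if $w\notin Q$, then all tips adjacent to $w$ lie in $V_\delta$. Let $\delta\in E$ lie in this club, and let $w\in V_\delta$ be adjacent to $u_\delta$ in the first minor. If $w\in U$, then $w$ is also adjacent to $u_\delta$ in the second minor. Otherwise $w\in Q$. Then the union of witnesses for $\{u_\delta,w\}$ and $\{w,m(w)\}$ shows that $m(w)\in V_\delta$ is adjacent to $u_\delta$ in the second minor. As $m$ is injective, $u_\delta$ is adjacent to infinitely many elements of $W'\cap V_\delta$. Thus the second minor contains a graph ladder with levels $Z_\alpha\cap W'$.
\end{proof}

For larger connectoids we use the following consequence of Martin's Maximum, due to Foreman, Magidor and Shelah \cite{FMS}; see also \cite{FJ} and \cite[Chapter~37]{Jech}.

\begin{thm}\label{thm:reflection}
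Assume \textup{MM}. Then $\MA$ holds. Moreover, let $\theta\ge\aleph_2$ be regular and let $\mathcal E\subseteq[H(\theta)]^{\aleph_0}$ be stationary. Then there is a continuous increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H(\theta)$, with $M_\alpha\in M_{\alpha+1}$ for all $\alpha$, such that $\{\alpha:M_\alpha\in\mathcal E\}$ is stationary.
\end{thm}

\begin{lemma}\label{lem:MM}
Assume \textup{MM}. If $U$ is not tame in $(S,\cC)$, then $(S,\cC)$ contains an $\omega_1$-ladder whose tips lie in $U$.
\end{lemma}

\begin{proof}
Note that $S$ is uncountable. For every hull function $f$ there are an $f$-closed set $A$ and a $u$--$A$ fan with $u\in U\setminus A$. The hull of the union of its traces is countably infinite, $f$-closed and not $U$-robust. Every club in $[S]^{\aleph_0}$ contains all countably infinite closed sets of some hull function \cite[Chapter~8]{Jech}. So the sets that are not $U$-robust are stationary in $[S]^{\aleph_0}$.

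Let $\theta$ be a sufficiently large regular cardinal. Let $\mathcal E$ be the family of countable elementary submodels $M$ of $H(\theta)$ with $S,\cC,U\in M$ for which $M\cap S$ is not $U$-robust. Stationary sets lift from $[S]^{\aleph_0}$ to $[H(\theta)]^{\aleph_0}$ \cite[Chapter~8]{Jech}, so $\mathcal E$ is stationary. Take $(M_\alpha)_{\alpha<\omega_1}$ from Theorem~\ref{thm:reflection} and put $A_\alpha:=M_\alpha\cap S$.

If $M_\delta\in\mathcal E$, then $A_\delta\in M_{\delta+1}$. By elementarity, $M_{\delta+1}$ contains a $u$--$A_\delta$ fan with $u\in U\setminus A_\delta$. The members of this fan are subsets of $A_{\delta+1}$. Now apply Proposition~\ref{prop:findladder}.
\end{proof}

\Independence*

\begin{proof}
Part~(i) is Lemma~\ref{lem:CH}. In part~(ii), (a) implies (b) by Corollary~\ref{cor:colouring}, (b) includes (c), and (c) implies (d) by Proposition~\ref{prop:graphladder}. These implications hold in ZFC.

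Suppose that (a) fails. Then $(S,\cC)$ contains an $\omega_1$-ladder whose tips lie in $U$. Under MM this follows from Lemmas~\ref{lem:tame} and~\ref{lem:MM}. If $|S|\le\aleph_1$, it follows from Theorem~\ref{thm:ladders}, as a $\kappa$-ladder has $\kappa$ vertices. In both cases $\MA$ holds, so (d) fails by Lemma~\ref{lem:MA}.
\end{proof}

\section{Open problems}\label{sec:problems}

For connectoids of size $\aleph_1$, Theorem~\ref{thm:independence} gives independence from ZFC without large cardinals. For connectoids of arbitrary size our positive result relies on Martin's Maximum, and we do not know whether large cardinals are needed.

\begin{problem}
Consider the statement that a connected connectoid has a normal spanning tree whenever all its $2$-fold weak minors have countable colouring number. Is it consistent relative to ZFC alone?
\end{problem}

The connectoid in Lemma~\ref{lem:CH} comes from a hypergraph with edges of unbounded size, and we have not found a directed graph with the same property.

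\begin{problem}
Does ZFC prove that a strongly connected directed graph has a normal spanning tree whenever all finite-fold weak minors of its connectoid have countable colouring number?
\end{problem}

\end{document}
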